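\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Tautological Hurwitz cycles in genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Admissible covers of genus 0 curves with monodromy in a transitive permutation group $G$ define cycles on the moduli spaces of stable curves. Johnson, Pandharipande, and Tseng asked whether these cycles and their Hodge classes are tautological. We show that the answer depends upon the primes dividing $|G|$. If all the cycles are tautological in Chow, then $G$ is the wreath product of a symmetric group with a group of order prime to 6. If the base has $n$ markings and every prime dividing $|G|$ exceeds $2n^3$, then the cycles are tautological in cohomology. The second result comes from a general theorem: in large genus, a homology class of fixed degree is tautological if and only if its boundary pull-backs are.
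\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Hurwitz cycles}
Let $X$ be a finite set with symmetric group $\Sigma_X$, and let $G\subset\Sigma_X$ be a transitive subgroup. Fix $\gamma=(\gamma_1,\ldots,\gamma_n)\in G^n$ and a genus $g$ with $2g-2+n>0$. A {\em pointed cover} of type $\gamma$ is an admissible $G$-cover
$$D\rightarrow (C,p_1,\ldots,p_n)$$
of a stable curve of genus $g$, together with points $x_i\in D$ over $p_i$ of monodromy $\gamma_i$. The last condition means that $\gamma_i$ generates the stabilizer of $x_i$ and acts on the tangent line by $\exp(2\pi\sqrt{-1}/\mathrm{ord}(\gamma_i))$. The group acts on the right, and $D$ may be disconnected.

The associated cover of degree $|X|$ is
$$D^X=D\times_G X\rightarrow C.$$
Its points over $p_i$ are the $[x_i,a]$ with $a\in X$. We label them by the pairs $(i,O)$, where $O$ is an orbit of $\gamma_i$ on $X$. Let $S(\gamma)$ be the set of labels.

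Let $\Hbar_{g,\gamma}$ be the moduli stack of pointed covers for which $D^X$ is connected. It is nonsingular and proper of dimension $3g-3+n$, see \cite{ACV,JKK,SvZ}. The base and the associated cover define morphisms
$$\delta:\Hbar_{g,\gamma}\rightarrow\Mbar_{g,n},\qquad
\phi:\Hbar_{g,\gamma}\rightarrow\Mbar_{g',S(\gamma)}.$$
The map $\delta$ is flat and quasi-finite. In local coordinates, it raises the smoothing parameter of each node to the order of the monodromy at that node.

An irreducible representation $R$ of $G$ defines a Hodge bundle $\bE^R$ with fiber $\mathrm{Hom}_G(R,H^0(D,\omega_D))$ and Chern classes $\lambda_i^R$. In genus 0, we write
$$Z_\gamma=\phi_*[\Hbar_{0,\gamma}]$$
for the {\em Hurwitz cycle}. We work over $\mathbb{C}$, and Chow groups and singular homology have rational coefficients.

\subsection{Tautological classes}
The tautological ring $R^*(\Mbar_{g,n})\subset A^*(\Mbar_{g,n})$ is spanned by the push-forwards of monomials in $\kappa$ and $\psi$ classes under the gluing maps
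$$\xi_\Gamma:\Mbar_\Gamma=\prod_{v}\Mbar_{g(v),n(v)}\rightarrow\Mbar_{g,n}$$
of stable graphs $\Gamma$. A homology or cohomology class is tautological if it is the cycle class of an element of $R^*$. A class on a product of moduli spaces is tautological if it is a sum of products of tautological classes. Graber and Pandharipande \cite[Proposition 12]{GP} proved the implication
\begin{equation}\label{crit}
z \text{ is tautological}\ \Longrightarrow\ \xi_\Gamma^*z \text{ is tautological for every } \Gamma.
\end{equation}

In their work on Hurwitz-Hodge integrals, Johnson, Pandharipande, and Tseng \cite[Section 0.6]{JPT} asked whether the classes $\phi_*(\lambda_i^R)$ are tautological.\footnote{The ordering of the markings is left open in \cite{JPT}. We use the ordering given by pointed covers, as in \cite{JKK,L1,SvZ}. Theorem \ref{small} depends on this choice. The counterexample of Section \ref{biell} does not.} They noted that \cite{GP} gives a negative answer for $g=1$, and suggested that the answer might be positive for $g=0$. The evidence was the theorem of Faber and Pandharipande \cite{FP} that $Z_\gamma$ is tautological for $G=\Sigma_X$. Many more non-tautological cycles have since been found among covers of curves of positive genus \cite{Ar,L2,vZ}. The intersections of Hurwitz cycles with boundary strata have been computed by Schmitt and van Zelm \cite{SvZ} and by Lian \cite{L1}. Our subject is the question in genus 0.

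\subsection{The primes 2 and 3}
If $Q$ permutes a set $Y$, the wreath product $\Sigma_m\wr Q$ permutes $\{1,\ldots,m\}\times Y$. The extreme cases $m=1$ and $|Y|=1$ are allowed.

\begin{thm}\label{small}
Let $G\subset\Sigma_X$ be transitive.
\begin{enumerate}
\item[(i)] If every $Z_\gamma$ is tautological in cohomology, then $G=\Sigma_m\wr Q$ with $|Q|$ odd.
\item[(ii)] If every $Z_\gamma$ is tautological in Chow, then $G=\Sigma_m\wr Q$ with $|Q|$ prime to $6$.
\end{enumerate}
\end{thm}

Both obstructions come from the cusp form $\Delta$ of weight 12. Involutions produce the diagonal of $\Mbar_{1,11}$, which is the obstruction used in \cite{GP}. In fact, the bielliptic curves of genus 2 studied there are $(\Z_2\times\Z_2)$-covers of $\proj^1$, so a first instance of (i) is implicit in that paper. Elements of order 3 produce a Heegner cycle on $\Mbar_{1,11}$, which we detect by its 7-adic Abel-Jacobi invariant.

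For primitive actions and for Galois covers, Theorem \ref{small} leads to a complete answer whenever 2 or 3 divides $|G|$.

\begin{thm}\label{sym}
Let $G\subset \Sigma_X$ be primitive or regular, of order divisible by $2$ or $3$. The genus $0$ classes $\phi_*(\lambda_i^R)$ are all tautological in Chow if and only if $G=\Sigma_X$. If $|G|$ is even, the same holds in cohomology.
\end{thm}

\subsection{Large primes}
Groups without small prime divisors behave in the opposite way.

\begin{thm}\label{large}
Let $\gamma\in G^n$, and suppose every prime dividing $|G|$ is greater than $2n^3$. Then the image of
$$\phi_*:H_*(\Hbar_{0,\gamma})\rightarrow H_*(\Mbar_{g',S(\gamma)})$$
consists of tautological classes.
\end{thm}

In particular, the classes $\phi_*(\lambda_i^R)$ are tautological in cohomology, and so is the class of each irreducible component of the Hurwitz space. The localization method of \cite{FP} does not apply here, since it sums over all covers with given ramification. We prove instead that \eqref{crit} has a converse in large genus. Let
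$$g_0(d)=(d+1)^2(d+2).$$

\begin{thm}\label{converse}
Let $g\geq g_0(d)$ and $j\leq 2d$, and let $n$ be arbitrary. A class $z\in H_j(\Mbar_{g,n})$ is tautological if and only if $\xi_\Gamma^*z$ is tautological for every graph $\Gamma$ with one edge.
\end{thm}

The proof rests on the Madsen-Weiss theorem and on the fact that the Euler classes of boundary strata are not zero divisors in stable cohomology. The latter idea is due to Pikaart \cite{Pi} and Teleman \cite{Te}. We use it to build an invertible operator on $H_j(\Mbar_{g,n})$ which carries every class with tautological boundary pull-backs to a tautological class.

A consequence is that a cycle can be shown to be tautological from its support alone.

\begin{thm}\label{gap}
Let $Y\subset\Mbar_{g,n}$ be Zariski closed, with $g$ and $n$ arbitrary. Suppose every irreducible component of every curve parameterized by $Y$ has geometric genus $0$ or at least $g_0(d)$. Then, for $j\leq 2d$, the image of $H_j(Y)$ in $H_j(\Mbar_{g,n})$ is tautological.
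\end{thm}

\subsection{Higher genus}
If the group is allowed to vary, the genus 0 classes account for those of every genus.

\begin{thm}\label{wreath}
Let $g,n\geq 1$ and $\gamma\in G^n$. Up to a positive rational factor, each class $\phi_*(\lambda_i^R)$ of $\Hbar_{g,\gamma}$ is obtained by forgetting markings from a genus $0$ class $\phi_*(\lambda_i^{\widetilde R})$ for the group $G\wr\Sigma_{g+1}$.
\end{thm}

\subsection{Open cases}
The classification is not complete. We do not decide the question for $\Sigma_m\wr Q$ with $Q\neq 1$ of order prime to 6 (in Chow) or of odd order (in cohomology), except in the range of Theorem \ref{large}. In particular, we do not know whether the bound $2n^3$ can be replaced by a constant. A Chow version of Theorem \ref{large} would need new ideas. Already for $n=3$, it would be a case of the speculation of \cite{PS} that all $\overline{\Q}$-points of $\Mbar_{g,n}$ are tautological.

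\section{Elliptic tails}\label{tails}

\subsection{Definitions}
Let $\sigma\in G$ have order $\ell\in\{2,3\}$, and set
$$(b,f)=(3,10)\ \text{ if } \ell=2,\qquad (b,f)=(2,5)\ \text{ if }\ell=3.$$
In both cases, $\sigma^{b+1}=1$, and a cyclic cover of $\proj^1$ of degree $\ell$ with $b+1$ branch points has genus 1.

Let $\cO$ be a set of $r\geq 1$ orbits of $\sigma$ on $X$, and let
$$K=\{h\in G\ |\ hO=O \text{ for all } O\in\cO\}.$$
Choose a tuple $\gamma'$ of generators of $G$ with product $\sigma$ and length $e+2$, where $e\geq r-1$. We consider the monodromy data
\begin{equation}\label{gam}
\gamma=(\underbrace{\sigma,\ldots,\sigma}_{b},\underbrace{1,\ldots,1}_{f},\gamma').
\end{equation}
Let $I=\{1,\ldots,b+f\}$.

For $O\in\cO$, let $S_O$ be the set of labels $(i,O')$ with $i\in I$ and $O'\subset O$. Let $g_O=1$ if $|O|=\ell$, and let $g_O=0$ if $|O|=1$. Denote by
$$\Delta_O\subset\Mbar_{g',S(\gamma)}$$
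the divisor of curves with a separating node which cuts off a tail $E_O$ of genus $g_O$ carrying exactly the markings $S_O$. The sets $S_O$ are nonempty and disjoint, and they do not cover $S(\gamma)$. Hence each tail is unique, and tails for different $O$ are disjoint. The divisors $\Delta_O$ are therefore nonsingular and meet transversally along the image of the closed embedding
$$\xi:\Big(\prod_{O\in\cO}\Mbar_{g_O,S_O\cup\{*\}}\Big)\times\Mbar_{\bullet}\rightarrow\Mbar_{g',S(\gamma)}.$$
Here $\Mbar_\bullet$ parameterizes the rest of the curve.

\subsection{The pull-back}
Let $\Delta_I=\Mbar_{0,b+f+1}\times\Mbar_{0,e+3}$ be the divisor of base curves $C=T\cup_q T'$ for which $T$ carries exactly the markings $I$.

\begin{lemma}\label{support}
If $D^X$ lies in $\Delta_O$, then $C$ lies in $\Delta_I$. The tail $E_O$ is a connected component of the preimage of $T$, has degree $|O|$, and is totally ramified over $q$.
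\end{lemma}

\begin{proof}
Let $q\in C$ be the image of the node attaching $E_O$, and let $w$ be the ramification order there. Write $C=T\cup_qT'$, with the branch of $E_O$ over $T$. Every other node on $E_O$ has both branches in $E_O$. The degree of $E_O$ is therefore equal to some $u$ over all of $T$, and to $u-w$ over all of $T'$. The markings show that the degree over $p_i$ is $|O|$ for $i\in I$ and 0 otherwise. Hence $u=w=|O|$, and $T$ carries exactly $I$.
\end{proof}

The reduced preimage $\delta^{-1}(\Delta_I)$ is a nonsingular divisor. Let $B_1,\ldots,B_s$ be those of its components which $\phi$ maps into every $\Delta_O$. Each $B_t$ surjects onto $\Delta_I$.

There is at least one such component. Over $T$, take the $G$-cover induced from the $\langle\sigma\rangle$-cover with monodromy $\sigma$ at $p_1,\ldots,p_b,q$, and place all the $x_i$ with $i\in I$ on this cyclic cover. Over $T'$, take a connected $G$-cover of type $(\sigma^{-1},\gamma')$. The two covers glue, and $D^X$ is connected and has the required tails.

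Let $\pi$ be a map from the domain of $\xi$ to a product of moduli spaces, defined by projecting to some of the tails and forgetting markings.

\begin{lemma}\label{extract}
Suppose all the maps $\pi\phi|_{B_t}$ have the same image $W$, of dimension $b+f-2$. If $Z_\gamma$ is tautological, in Chow or in cohomology, then so is $[W]$.
\end{lemma}

\begin{proof}
By Lemma \ref{support}, each $\phi^*\Delta_O$ is an effective divisor supported on $\delta^{-1}(\Delta_I)$. Near $B_t$, it is a positive multiple of $B_t$. The normal bundle of $B_t$ has class a positive multiple of $-\psi-\psi'$, where $\psi$ and $\psi'$ are the cotangent classes of $T$ and $T'$ at $q$. The cotangent class $\psi_\bullet$ on $\Mbar_\bullet$ at one of the attaching points restricts to a positive multiple of $\psi'$. Intersecting with the $r$ divisors in turn, we find
\begin{equation}\label{pull}
\psi_\bullet^{e-r+1}\,\xi^*Z_\gamma=(-1)^{r-1}\sum_{t=1}^s c_t\,
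\phi_*\Big((\psi+\psi')^{r-1}(\psi')^{e-r+1}\cap[B_t]\Big)
\end{equation}
with all $c_t>0$.

The class \eqref{pull} has dimension $b+f-2$, so $\pi_*$ sends it to a multiple of $[W]$. The multiple is computed on the general fibers of the maps $B_t\rightarrow W$, which have dimension $e$. A fixed marked curve $T$ has only finitely many pointed covers. Hence a general fiber of $B_t\rightarrow W$ is a finite union of connected components of fibers of $B_t\rightarrow\Mbar_{0,b+f+1}$. On these, $\psi=0$ and $(\psi')^e$ has positive degree. All the terms have the same sign, so the multiple is nonzero. We conclude by \eqref{crit}.
\end{proof}

To identify $W$, consider a general point of $B_t$, where $T$ is nonsingular. Let
$$D_0=\{y\in D|_T\ |\ [y,a]\in E_O\text{ for all } a\in O\in\cO\}.$$
By Lemma \ref{support}, $D_0$ is open and closed in $D|_T$. It contains $x_i$ for all $i\in I$. If $y\in D_0$ is unramified, then $a\mapsto[y,a]$ identifies $O$ with a fiber of $E_O$, so $yh\in D_0$ exactly when $h\in K$. Therefore $D_0\rightarrow T$ is a $K$-cover, and
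\begin{equation}\label{reduce}
E_O=D_0\times_KO.
\end{equation}

\subsection{Involutions}
\begin{lemma}\label{two}
Let $\ell=2$. Suppose $K=\langle\sigma\rangle$ and $\cO$ contains two orbits of size $2$. Then $Z_\gamma$ is not tautological in cohomology.
\end{lemma}

\begin{proof}
Choose elements $a_1\in O_1$ and $a_2\in O_2$ of the two orbits. Let $\pi$ be the map to $\Mbar_{1,11}\times\Mbar_{1,11}$ which retains on $E_{O_k}$ the node and the ten points $[x_i,a_k]$ with $4\leq i\leq 13$. By \eqref{reduce}, the map $y\mapsto[y,a_k]$ is an isomorphism $D_0\rightarrow E_{O_k}$. The two 11-pointed curves are thus isomorphic, and $B_t$ maps into the diagonal.

The curve $T$ is the quotient of $E_{O_1}$ by the elliptic involution fixing the node. Hence the image point determines the marked curve $T$ up to the ordering of $p_1,p_2,p_3$. The image of $B_t$ therefore has dimension 11 and is the entire diagonal.

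Since $H^{11}(\Mbar_{1,11})\neq 0$, see \cite{GP}, the diagonal has a nonzero K\"unneth component in $H^{11}\otimes H^{11}$. It is not tautological, and Lemma \ref{extract} applies.
\end{proof}

\subsection{Elements of order 3}
Let $\zeta=e^{2\pi i/3}$ and $E=\mathbb{C}/\Z[\zeta]$. Let $W_\zeta\subset\Mbar_{1,11}$ be the closure of the 5-dimensional locus of curves
$$(E,0,y_1,\zeta y_1,\ldots,y_5,\zeta y_5).$$

\begin{lemma}\label{three}
Let $\ell=3$. Suppose $K$ acts by even permutations on an orbit $O\in\cO$ of size $3$. If $Z_\gamma$ is tautological in Chow, then so is $[W_\zeta]$.
\end{lemma}

\begin{proof}
Let $a\in O$. Since $\sigma$ commutes with $K$ on $O$, the rule $[y,c]\mapsto[y,\sigma c]$ defines by \eqref{reduce} an automorphism $\rho$ of $E_O$ with quotient $T$. The map $y\mapsto[y,a]$ is a local isomorphism at $x_1$ and carries the action of $\sigma$ to $\rho$. Hence $\rho$ acts on the tangent line by $\zeta$. Also, $\rho$ fixes the node. With the node as origin, $(E_O,\rho)$ is isomorphic to $(E,\zeta)$.

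Let $\pi$ retain on $E_O$ the node and the points $[x_i,a]$ and $[x_i,\sigma a]$ with $3\leq i\leq 7$. Then $B_t$ maps into $W_\zeta$. The image point determines the marked curve $T$ up to the ordering of $p_1,p_2$, so the image has dimension 5. Lemma \ref{extract} applies.
\end{proof}

\section{A Heegner cycle}

\subsection{Statement}
Heegner cycles give non-tautological classes in the Chow ring of $\Mbar_{1,n}$ whenever they are nonzero. This is explained in \cite{CK}, where nonvanishing is deduced from Zhang's height formula. For the cycle we need, a 7-adic argument reduces the nonvanishing to a congruence.

\begin{lemma}\label{heegner}
The class $[W_\zeta]\in A^6(\Mbar_{1,11})$ is not tautological.
\end{lemma}

In the next two subsections, we assume $[W_\zeta]$ is tautological and derive a contradiction.

\subsection{Abel-Jacobi classes}
Let $\cE^{10}\rightarrow\M_{1,1}$ be the tenth fiber power of the universal elliptic curve. Contracting rational tails defines a proper map from the compact type locus of $\Mbar_{1,11}$ to $\cE^{10}$. It sends $[W_\zeta]$ to a nonzero multiple of the class of
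$$V=\{(y_1,\zeta y_1,\ldots,y_5,\zeta y_5)\}\subset E^{10}.$$

The group $\{\pm1\}^{10}\rtimes\Sigma_{10}$ acts on $\cE^{10}$. Let $\varepsilon$ be the projector associated to the character which is $-1$ on each transposition and each sign change \cite{Sc}. The group $R^6(\Mbar_{1,11})$ is spanned by boundary strata, see \cite{GV}. The image in $\cE^{10}$ of a boundary stratum of compact type is fixed pointwise by a transposition or a sign change, and so is killed by $\varepsilon$. Our assumption therefore implies
\begin{equation}\label{van}
\varepsilon[V]=0\in A^6(\cE^{10}).
\end{equation}
The relation \eqref{van} then holds over $\overline{\Q}$, and hence over a finite extension $F$ of $\Q_7$. We enlarge $F$ when necessary.

Let $\bL$ be the tenth symmetric power of the local system $H^1(\cE,\Q_7)$. The projector $\varepsilon$ cuts out $\bL$ from the cohomology of the fibers of $\cE^{10}$. Write $H^1(\,\cdot\,,\bL)$ for geometric cohomology. Since $\bL$ has no $H^0$ or $H^2$ on $\M_{1,1}$, the \'etale class of $\varepsilon[V]$ is an element
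$$u\in H^1\big(F,H^1(\M_{1,1},\bL)(6)\big),$$
and $u=0$ by \eqref{van}.

Let $P$ be a point of the modular curve $Y_1(13)$ over $[E]$. The cycle $\varepsilon V$, placed in the fiber over $P$ of the Kuga-Sato variety, is homologically trivial. It has an Abel-Jacobi class
$$u_P\in H^1\big(F,H^1_{\mathrm{par}}(Y_1(13),\bL)(6)\big).$$
The trace of $u_P$ lies in $H^1(F,H^1_{\mathrm{par}}(\M_{1,1},\bL)(6))$ and maps to a nonzero multiple of $u$. In the exact sequence
$$0\rightarrow H^1_{\mathrm{par}}(\M_{1,1},\bL)(6)\rightarrow H^1(\M_{1,1},\bL)(6)\rightarrow\Q_7(-5)\rightarrow0,$$
the last term has no Galois invariants. Hence the trace of $u_P$ vanishes. The de Rham class $\omega_\Delta$ of $\Delta=\sum\tau(m)q^m$ is pulled back from level 1. We obtain
\begin{equation}\label{logvan}
\log(u_P)(\omega_\Delta)=0\quad\text{for every $P$ over $[E]$},
\end{equation}
where $\log$ is the Bloch-Kato logarithm.

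\subsection{Proof of Lemma \ref{heegner}}
The primes 7 and 13 split in $\Z[\zeta]$. Fix a prime $\mathfrak n$ over 13, and consider points $P=(E,t)$ where $t$ generates $E[\mathfrak n]$. Let $\omega,\eta$ be a basis of $H^1_{\mathrm{dR}}(E)$ of eigenvectors for $\zeta$ with $\omega$ holomorphic and $\langle\omega,\eta\rangle=1$.

We use two results of Bertolini, Darmon, and Prasanna \cite[Sections 3.7 and 3.8]{BDP}, applied to the form $\Delta$ with $p=7$, $N=13$, $r=10$, and $j=5$. They concern the middle component $\Phi$ of the Coleman primitive of $\omega_\Delta$, a function on the ordinary locus of $Y_1(13)$.
\begin{enumerate}
\item[(a)] The 7-adic Abel-Jacobi image of the generalized Heegner cycle at $P$, evaluated on $\omega_\Delta\wedge\omega^5\eta^5$, is $\Phi(P)$.
\item[(b)] The value at $P$ of the 7-adic modular function
$$\theta^{-6}\Delta^\flat=\sum_{7\nmid m}\tau(m)\,m^{-6}q^m$$
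is a linear combination of $\Phi(P)$, $\Phi(P')$, and $\Phi(P'')$. Here $P'$ and $P''$ are the quotients of $P$ by the canonical subgroups of orders $7$ and $49$.
\end{enumerate}

The generalized Heegner cycle at $P$ is the projection of the graph of the inclusion of $E^{10}$ as the fiber over $P$. As a correspondence, it sends $V$ to the cycle defining $u_P$. The graph of $\zeta$ has component $\pm(\zeta-\bar\zeta)\omega\eta$ in $\mathrm{Sym}^2H^1_{\mathrm{dR}}(E)$, so the class of $\varepsilon V$ on $E^{10}$ is a nonzero multiple of $\omega^5\eta^5$. By (a) and the functoriality of Abel-Jacobi maps, $\log(u_P)(\omega_\Delta)$ is a nonzero multiple of $\Phi(P)$.

Since $\Z[\zeta]$ has class number 1, the points $P'$ and $P''$ are again of the form $(E,t)$ with $t\in E[\mathfrak n]$. By \eqref{logvan} and (b), the function $\theta^{-6}\Delta^\flat$ vanishes at $P$.

On the other hand, $\tau(7)=-16744$ is divisible by 7, and hence so is every $\tau(7m)$. Also $m^6\equiv1$ modulo 7 for $7\nmid m$, and the Eisenstein series $E_6=1-504\sum\sigma_5(m)q^m$ is congruent to 1. Therefore
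$$\theta^{-6}\Delta^\flat\equiv\frac{\Delta}{E_6^2}=\frac{1}{j-1728}\pmod 7.$$
By the $q$-expansion principle, the congruence holds on the entire ordinary locus. At $P$, we have $j=0$, so the value is a 7-adic unit. This is the required contradiction. $\Box$

\subsection{Proof of Theorem \ref{small}}
Declare $a,a'\in X$ equivalent if $a=a'$ or the transposition $(a\,a')$ lies in $G$. The equivalence classes form a set $Y$ of blocks for $G$, all of the same size $m$. The transpositions of $G$ generate the product $N=\Sigma_m^Y$ of the symmetric groups of the blocks. Hence
$$X=\{1,\ldots,m\}\times Y,\qquad G=N\rtimes Q=\Sigma_m\wr Q,$$
where $Q$ is the group induced on $Y$.

Suppose $|Q|$ is even. Among the involutions in $G\setminus N$, choose $\sigma$ with the smallest support. Since $\sigma$ is not a transposition, it has at least two orbits of size 2. Let $\cO$ be the set of all its orbits. An element $h\in K$ is a product of some of the transpositions in the cycle decomposition of $\sigma$. If $h\neq1,\sigma$, then $h$ and $h\sigma$ are involutions with smaller support. Both then lie in $N$, and so does $\sigma$, which is false. Hence $K=\langle\sigma\rangle$, and Lemma \ref{two} proves (i).

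For (ii), we may assume $|Q|$ is odd. Suppose $\sigma\in Q$ has order 3, and let $\cO$ be the set of all its orbits on $X$. The elements of $K$ preserve the first coordinate of $X$, so $K\subset Q$. In particular, $K$ has odd order and acts by even permutations on each orbit. By Lemmas \ref{three} and \ref{heegner}, $Z_\gamma$ is not tautological in Chow. $\Box$

\section{Large genus}

\subsection{Minimal classes}
Theorems \ref{converse} and \ref{gap} are trivial for $d=0$. Fix $d\geq1$, and let
$$h=(d+1)(d+2).$$
Following \cite{PZ}, we call a class in $H_*(\Mbar_{g,S})$ {\em minimal} if its pull-back to every boundary divisor vanishes. Let
$$A_S=\Q[\kappa_1,\kappa_2,\ldots,\ \psi_i\ (i\in S)]$$
be the free polynomial ring, with graded pieces $A_S^c$. Every homology class defines a linear functional on $A_S$.

\begin{lemma}\label{minimal}
Let $g\geq h$, and let $S$ be any finite set. Every minimal class on $\Mbar_{g,S}$ of homological degree at most $2d$ is tautological. For $c\leq d$, the minimal classes of degree $2c$ map isomorphically onto the dual of $A_S^c$.
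\end{lemma}

\begin{proof}
Since $g\geq3d+1$, the map $A_S\rightarrow H^*(\M_{g,S})$ is surjective in degrees at most $2d$ by Harer stability and the theorems of Looijenga and Madsen-Weiss \cite{Lo,MW,W}. A cohomology class on $\Mbar_{g,S}$ which vanishes on $\M_{g,S}$ is a sum of push-forwards from boundary divisors \cite[8.2.8]{De}, so it pairs to 0 with minimal classes. Hence a minimal class of degree at most $2d$ is determined by its functional on $A_S$. It remains to prove that each nonzero $f\in A_S^c$, with $c\leq d$, pairs nontrivially with some tautological minimal class.

Let $S'$ be obtained from $S$ by adding $c+2$ new markings, and let $\pi:\Mbar_{g,S'}\rightarrow\Mbar_{g,S}$ forget them. For integers $k_i$ indexed by $S'$ and satisfying
\begin{equation}\label{simplex}
k_i\geq1,\qquad\sum_{i\in S'}(k_i-1)=g-2-c,
\end{equation}
consider the class $\lambda_g\lambda_{g-1}\prod_i\psi_i^{k_i}$ of dimension $c$. It is minimal: the $\psi$ factor vanishes on the rational tail divisors for dimension reasons, and $\lambda_g\lambda_{g-1}$ vanishes on the other boundary divisors. Its push-forward $z_k$ under $\pi$ is minimal as well, since $\pi^*$ preserves the classes supported on the boundary.

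Modulo the boundary, we have
$$\pi^*f=f\Big(\kappa_l-\sum_{i\in S'\setminus S}\psi_i^l,\ \psi\Big)=\sum_{a}P_a(\kappa)\prod_{i\in S'}\psi_i^{a_i},$$
where $P_a$ has degree $c-|a|$. The first $c$ power sums in the new variables are algebraically independent. Hence $P_a$ is a nonzero constant for some multi-index $a$ with $|a|=c$. Fix such a multi-index $\bar a$.

The $\lambda_g\lambda_{g-1}$ formula \cite{GeP,LX} states that, for exponents $m_i\geq1$ of the correct sum,
$$\int_{\Mbar_{g,N}}\lambda_g\lambda_{g-1}\prod_{i=1}^N\psi_i^{m_i}=\frac{C_{g,N}}{\prod_i(2m_i-1)!!},\qquad C_{g,N}\neq0.$$
Polynomials in $\kappa$ are combinations of push-forwards of monomials $\prod\psi_l^{b_l+1}$ at further markings. Inserting $P_a(\kappa)$ therefore changes only the constant in the formula. We obtain
\begin{equation}\label{rat}
\langle z_k,f\rangle\prod_i(2k_i-1)!!=\sum_{|a|\leq c}C_a\prod_i\varphi_{a_i}(k_i),
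\end{equation}
where $\varphi_0=1$,
$$\varphi_a(k)=\frac{1}{(2k+1)(2k+3)\cdots(2k+2a-1)},$$
the constants $C_a$ do not depend on $k$, and $C_{\bar a}\neq0$.

Suppose \eqref{rat} vanishes for all $k$ in \eqref{simplex}. Choose a set $J\subset S'$ of size $c+2$ containing the support of $\bar a$, and put $k_i=1$ outside $J$. After clearing denominators, the right side of \eqref{rat} becomes a polynomial of degree at most $c(c+2)$ in the variables $k_i$ with $i\in J$. It vanishes on a lattice simplex of side $g-2-c\geq c(c+2)$, and hence on the entire hyperplane spanned by the simplex.

Now multiply the right side of \eqref{rat} by the factors $2k_i+2\bar a_i-1$ for $i$ in the support of $\bar a$, and set these factors to 0. At least two variables remain, so they can be chosen on the hyperplane away from all poles. A term survives only if $a_i\geq\bar a_i$ for all $i$, that is, only if $a=\bar a$. We find $C_{\bar a}=0$, a contradiction.
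\end{proof}

\subsection{Division by Euler classes}
Fix $j\leq2d$. For $z\in H_j(\Mbar_{g,n})$, write $z_\Gamma=\xi_\Gamma^*z$. A vertex is {\em large} if its genus is at least $h$. A {\em star} is a stable graph $\Theta$ together with a large vertex $v$ incident to every edge. Loops at $v$ are allowed, and so is the graph without edges. The normal bundle of $\xi_\Theta$ has Euler class
$$e_\Theta=\prod_{\text{edges }(i,i')}(-\psi_i-\psi_{i'}),$$
where each edge is written with the half-edge $i$ at $v$.

Let $A_v$ be the polynomial ring of the vertex $v$, and let $A_v^\vee$ be its graded dual. Evaluation defines a map
$$\Pi:H_*(\Mbar_{g(v),n(v)})\rightarrow A_v^\vee.$$
In degrees at most $2d$, Lemma \ref{minimal} identifies $A_v^\vee$ with the minimal classes, compatibly with the action of the $\psi$ classes. Then $\Pi$ is a projection onto the minimal classes.

Let $J_i$ be the operator on $A_v^\vee$ dual to $f\mapsto(f-f|_{\psi_i=0})/\psi_i$. We have $\psi_iJ_i=1$, and $J_i$ commutes with the operators $\psi$ and $J$ of all other half-edges. Define
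$$D_\Theta=\prod_{\text{edges }(i,i')}\Big(-\sum_{a\geq0}(-\psi_{i'})^aJ_i^{a+1}\Big)\circ\Pi,$$
with $\Pi$ and $J_i$ acting on the K\"unneth factor of $v$. The sums are finite on each class. We apply $D_\Theta$ only when the result has degree at most $2d$, so the result is again a homology class. The following properties are immediate.
\begin{enumerate}
\item[(D1)] $D_\Theta y$ is minimal at $v$. If $y$ is minimal at $v$, then $e_\Theta D_\Theta y=y$.
\item[(D2)] The formula for $D_\Theta$ commutes with boundary pull-backs at the vertices other than $v$.
\item[(D3)] $D_\Theta$ preserves tautological classes. If $\Theta$ has no edges, then $D_\Theta y$ is tautological for every $y$.
\end{enumerate}

We now define an operator on $H_j(\Mbar_{g,n})$ by
$$\cN z=\sum_{(\Theta,v)}\xi_{\Theta*}D_\Theta z_\Theta,$$
where the sum is over the isomorphism classes of stars.

\begin{lemma}\label{inj}
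If $g\geq g_0(d)$, then $\cN$ is injective.
\end{lemma}

\begin{proof}
Let $z\neq0$. Choose a graph $\Gamma$ with $z_\Gamma\neq0$ and with as many edges as possible. Then $\Gamma$ has at most $d$ edges, and $z_\Gamma$ is minimal at every vertex. The number of vertices of $\Gamma$ plus its first Betti number is at most $d+1$. Since $g\geq(d+1)h$, the graph $\Gamma$ has a large vertex.

By the excess intersection formula for boundary strata \cite[Appendix A]{GP},
$$\xi_\Gamma^*\xi_{\Theta*}D_\Theta z_\Theta=\sum_\Lambda\xi_{\Lambda\rightarrow\Gamma*}\Big(\prod_{\text{common edges}}(-\psi_i-\psi_{i'})\cdot\xi_{\Lambda\rightarrow\Theta}^*D_\Theta z_\Theta\Big).$$
The sum is over graphs $\Lambda$ with contractions to $\Gamma$ and $\Theta$ such that every edge of $\Lambda$ comes from $\Gamma$ or $\Theta$.

By (D1), a term vanishes if $\Lambda\rightarrow\Theta$ contracts an edge to $v$. Otherwise, $\xi_{\Lambda\rightarrow\Theta}^*D_\Theta z_\Theta=D_\Theta z_\Lambda$ by (D2). By the choice of $\Gamma$, this vanishes unless $\Lambda\rightarrow\Gamma$ is an isomorphism. In that case, all the edges of $\Theta$ are common, and the term is
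$$e_\Theta D_\Theta z_\Gamma=z_\Gamma$$
by (D1). At least one such term occurs: choose a large vertex of $\Gamma$ and contract all the edges not incident to it. Hence $(\cN z)_\Gamma$ is a positive multiple of $z_\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Let $U\subset H_j(\Mbar_{g,n})$ be the space of tautological classes. Let $U'$ be the space of classes whose pull-backs to all boundary divisors are tautological. By \eqref{crit}, we have $U\subset U'$, and $z_\Theta$ is tautological for every $z\in U'$ and every star with an edge. By (D3),
$$\cN(U')\subset U.$$
Lemma \ref{inj} implies $\dim U'\leq\dim U$. Hence $U=U'$. $\Box$

\subsection{Proof of Theorem \ref{gap}}
We argue by induction on $3g-3+n$. Let $z$ lie in the image of $H_j(Y)$.

If $g<g_0(d)$, all the components of the curves of $Y$ are rational. Then $Y$ is contained in the union of the images of the spaces $\Mbar_\Gamma$ with all vertices of genus 0. By \cite[8.2.7]{De}, $z$ is a sum of push-forwards from these spaces. Their homology is tautological by Keel's theorem \cite{Ke}.

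If $g\geq g_0(d)$, let $\Gamma$ have one edge. The class $z_\Gamma$ is supported on $\xi_\Gamma^{-1}(Y)\subset\prod_vY_v$, where $Y_v$ is the projection of $\xi_\Gamma^{-1}(Y)$ to the factor of $v$. Each $Y_v$ is closed and satisfies the hypothesis on components. By the K\"unneth formula and induction, $z_\Gamma$ is tautological. Theorem \ref{converse} completes the proof. $\Box$

\subsection{Proof of Theorem \ref{large}}
\begin{lemma}\label{genus}
Let $p\geq7$. Let $C'\rightarrow\proj^1$ be a connected branched cover whose monodromy group has no prime divisor less than $p$. Then the genus of $C'$ is either $0$ or at least $(p-4)/2$.
\end{lemma}

\begin{proof}
Suppose the genus is positive. Factor the cover into primitive covers, and replace $C'$ by the lowest curve of positive genus in the tower. We may thus assume the monodromy group is primitive. It has odd order, so it is solvable \cite{FT}. A primitive solvable group is a group of affine transformations of a vector space over a prime field, here of characteristic at least $p$.

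Let $k\geq p$ be the degree. A nontrivial element fixes at most $k/p$ points, and its other cycles have length at least $p$. Each branch point therefore contributes at least $k(1-1/p)^2$ to the Riemann-Hurwitz formula. There are at least three branch points, so
$$2g(C')-2\geq3k(1-1/p)^2-2k\geq k(1-6/p)\geq p-6.\qedhere$$
\end{proof}

The normalization of an irreducible component of $D^X$ is a cover of $\proj^1$ whose monodromy group is a subquotient of $G$. By Lemma \ref{genus}, its genus is 0 or at least
$$n^3-2\geq(n-2)^2(n-1)=g_0(n-3).$$
Theorem \ref{large} follows from Theorem \ref{gap} with $Y=\phi(\Hbar_{0,\gamma})$ and $d=n-3$. $\Box$

\section{Symmetric groups and wreath products}

\subsection{Proof of Theorem \ref{sym}}
If $\Sigma_m\wr Q$ is primitive or regular, then either $m=1$ or the group is $\Sigma_X$. Necessity therefore follows from Theorem \ref{small}.

For sufficiency, let $G=\Sigma_X$. We reduce to the theorem of \cite{FP}. Let $\Hbar^\bullet_{0,\gamma}$ be the stack of all pointed covers, without the condition that $D^X$ be connected. For a stable tree $\Gamma$ with a cycle type assigned to each edge, let $B_\Gamma\subset\Hbar^\bullet_{0,\gamma}$ be the reduced locus of covers over $\Mbar_\Gamma$ with these cycle types at the nodes.

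The ramification of $\delta$ along the boundary depends only on the cycle types, and $A^*(\Mbar_\Gamma)$ is spanned by strata. Hence the span of the classes $[B_\Gamma]$ contains the product of $[B_\Gamma]$ with any class pulled back from $\Mbar_\Gamma$. Since the normal bundles of the boundary divisors have such classes, the span is a ring.

By Grothendieck-Riemann-Roch for twisted curves \cite{Ts}, the class $\mathrm{ch}_l(\bE^R)$ for $l\geq1$ is a combination of $\delta^*\kappa_l$, the $\delta^*\psi_i^l$, and polynomials in the cotangent classes at the node on the divisors $B_\Gamma$. The coefficients depend only on $R$, $l$, and the cycle types.\footnote{The bundle of invariant sections, which also enters the formula, has finite monodromy and hence no rational Chern classes.} Therefore $\lambda_i^R$ is a combination of the classes $[B_\Gamma]$.

For each edge of $\Gamma$, choose a permutation of the given cycle type. Assign it to one half-edge and its inverse to the other. Gluing at the distinguished points defines a map
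$$\prod_v\Hbar^\bullet_{0,\gamma(v)}\rightarrow B_\Gamma$$
of the same positive degree over every component. The curve $D^X$ is obtained by gluing the curves $D_v^X$ according to the labels.

Since $G=\Sigma_X$, each factor is generically a cover of constant degree of the space of all covers of degree $|X|$ with labelled fibers of the given profiles. Fix the distribution of the labels among the connected components of the $D_v^X$. The corresponding locus has a tautological class in the product of the moduli spaces of these components, by the disconnected form of the theorem of Faber and Pandharipande \cite[Theorem 2]{FP}. The connectivity of $D^X$ depends only on the distribution. After summing over the distributions with $D^X$ connected and gluing, we find that $\phi_*(\lambda_i^R)$ is tautological. $\Box$

\subsection{Proof of Theorem \ref{wreath}}
Let $\widetilde G=G\wr\Sigma_{g+1}$ act on $\widetilde X=X\times\{1,\ldots,g+1\}$. Let $\widetilde\gamma$ consist of the following $n+3g$ elements:
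\begin{enumerate}
\item[(i)] the product of $(\gamma_1,1,\ldots,1)$ with a $(g+1)$-cycle,
\item[(ii)] the elements $(\gamma_i,1,\ldots,1)$ for $2\leq i\leq n$,
\item[(iii)] $3g$ copies of a transposition in $\Sigma_{g+1}$.
\end{enumerate}
The stabilizer of the first block is $H=G\times(G\wr\Sigma_g)$. For a pointed cover $\widetilde D$ of type $\widetilde\gamma$ with base of genus 0, let
$$D=\widetilde D/(G\wr\Sigma_g),\qquad C=\widetilde D/H.$$
Then $C$ has genus $g$ by Riemann-Hurwitz, and $D^X=\widetilde D^{\widetilde X}$. The $G$-cover $D\rightarrow C$ has monodromy $\gamma_i$ at the image $x_i$ of $\widetilde x_i$ for $i\leq n$, and is unramified over the other markings of $C$. Forgetting the other markings and stabilizing defines a morphism
$$\mu:\Hbar_{0,\widetilde\gamma}\rightarrow\Hbar_{g,\gamma}$$
between stacks of the same dimension. It commutes with the maps $\phi$ up to forgetting markings.

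We compute the degree of $\mu$ over a cover $D$ of a general pointed curve $C$. The linear system $|(g+1)p_1|$ is a pencil without base points. Apart from $p_1$, it has $3g$ simple ramification points, and their images and the images of the $p_i$ are all distinct. The cover $\widetilde D$ is recovered from $D\rightarrow C\rightarrow\proj^1$: a general point of $\widetilde D$ is an ordered fiber of $C$ with a lift of each point to $D$. It remains to order the $3g$ branch points and to choose the distinguished points of $\widetilde D$, the first $n$ of them over the $x_i$. The latter choices are local, and their number is positive and depends only on $G$, $g$, and $\gamma$. Hence $\mu$ has the same positive degree over every component.

If $R$ is nontrivial, $\widetilde R=\mathrm{Ind}_H^{\widetilde G}R$ is irreducible, and $\bE^{\widetilde R}=\mu^*\bE^R$ by Frobenius reciprocity. If $R$ is trivial, the same holds with $\widetilde R$ the $g$-dimensional standard representation of $\Sigma_{g+1}$, since the base has genus 0. The theorem follows from the projection formula. $\Box$

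\section{Examples}

\subsection{Cyclic covers}
Let $G=\Z_a$ act on itself. The stabilizer of any orbit of $\sigma$ is $\langle\sigma\rangle$, so one or two tails suffice in Section \ref{tails}. We write the group additively.

If $a\geq4$ is even, Lemma \ref{two} applies with $r=2$ and $e=1$. The cycle $Z_\gamma$ for
$$\gamma=\Big(\frac a2,\frac a2,\frac a2,\underbrace{0,\ldots,0}_{10},1,\frac a2-1,0\Big)$$
is not tautological in cohomology. If 3 divides $a$, Lemma \ref{three} applies with $r=1$ and $e=0$. The cycle $Z_\gamma$ for
$$\gamma=\Big(\frac a3,\frac a3,\underbrace{0,\ldots,0}_{5},1,\frac a3-1\Big)$$
is not tautological in Chow. In contrast, if every prime factor of $a$ exceeds $2\cdot16^3$, then all the cycles with at most 16 markings on the base are tautological in cohomology.

\subsection{A dihedral example}\label{biell}
Apply Theorem \ref{wreath} with $g=1$, $G=\Z_2$, and 22 branch points. The group $\Z_2\wr\Sigma_2$ is the dihedral group of order 8 acting on 4 points. After all the markings are forgotten, the resulting genus 0 Hurwitz cycle is a positive multiple of the bielliptic locus in $\Mbar_{12}$. By van Zelm's theorem \cite{vZ}, it is not tautological, even after restriction to $\M_{12}$. The answer to the question of \cite{JPT} in genus 0 is therefore negative for every convention on the ordering of the markings.

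\begin{thebibliography}{99}

\bibitem{ACV} D. Abramovich, A. Corti, and A. Vistoli, {\em Twisted bundles and admissible covers}, Comm. Algebra {\bf 31} (2003), 3547--3618.

\bibitem{Ar} V. Arena, S. Canning, E. Clader, R. Haburcak, A. Q. Li, S. C. Mok, and C. Tamborini, {\em Holomorphic forms and non-tautological cycles on moduli spaces of curves}, arXiv:2402.03874.

\bibitem{BDP} M. Bertolini, H. Darmon, and K. Prasanna, {\em Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. {\bf 162} (2013), 1033--1148.

\bibitem{CK} S. Canning, B. Kong, R. Pandharipande, D. Petersen, A. Pixton, and J. Schmitt, {\em A new tautological relation on $\Mbar_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem{De} P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IHES {\bf 44} (1974), 5--77.

\bibitem{FP} C. Faber and R. Pandharipande, {\em Relative maps and tautological classes}, JEMS {\bf 7} (2005), 13--49.

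\bibitem{FT} W. Feit and J. Thompson, {\em Solvability of groups of odd order}, Pacific J. Math. {\bf 13} (1963), 775--1029.

\bibitem{GeP} E. Getzler and R. Pandharipande, {\em Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B {\bf 530} (1998), 701--714.

\bibitem{GP} T. Graber and R. Pandharipande, {\em Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. {\bf 51} (2003), 93--109.

\bibitem{GV} T. Graber and R. Vakil, {\em Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. {\bf 130} (2005), 1--37.

\bibitem{JKK} T. Jarvis, R. Kaufmann, and T. Kimura, {\em Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compositio Math. {\bf 141} (2005), 926--978.

\bibitem{JPT} P. Johnson, R. Pandharipande, and H.-H. Tseng, {\em Abelian Hurwitz-Hodge integrals}, Michigan Math. J. {\bf 60} (2011), 171--198.

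\bibitem{Ke} S. Keel, {\em Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. AMS {\bf 330} (1992), 545--574.

\bibitem{L1} C. Lian, {\em The $\mathcal{H}$-tautological ring}, arXiv:2011.11565.

\bibitem{L2} C. Lian, {\em Non-tautological Hurwitz cycles}, arXiv:2101.11050.

\bibitem{LX} K. Liu and H. Xu, {\em A proof of the Faber intersection number conjecture}, J. Differential Geom. {\bf 83} (2009), 313--335.

\bibitem{Lo} E. Looijenga, {\em Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. {\bf 5} (1996), 135--150.

\bibitem{MW} I. Madsen and M. Weiss, {\em The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. {\bf 165} (2007), 843--941.

\bibitem{PS} R. Pandharipande and J. Schmitt, {\em Zero cycles on the moduli space of curves}, \'Epijournal G\'eom. Alg\'ebrique {\bf 4} (2020).

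\bibitem{PZ} R. Pandharipande and D. Zvonkine, {\em Cohomological field theories with non-tautological classes}, Ark. Mat. {\bf 57} (2019), 191--213.

\bibitem{Pi} M. Pikaart, {\em An orbifold partition of $\overline{M}_g^n$}, in {\em The moduli space of curves}, Progr. Math. {\bf 129} (1995), 467--482.

\bibitem{SvZ} J. Schmitt and J. van Zelm, {\em Intersections of loci of admissible covers with tautological classes}, arXiv:1808.05817.

\bibitem{Sc} A. J. Scholl, {\em Motives for modular forms}, Invent. Math. {\bf 100} (1990), 419--430.

\bibitem{Te} C. Teleman, {\em The structure of 2D semi-simple field theories}, Invent. Math. {\bf 188} (2012), 525--588.

\bibitem{Ts} H.-H. Tseng, {\em Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. {\bf 14} (2010), 1--81.

\bibitem{W} N. Wahl, {\em Homological stability for mapping class groups of surfaces}, in {\em Handbook of moduli III}, International Press (2013), 547--583.

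\bibitem{vZ} J. van Zelm, {\em Nontautological bielliptic cycles}, Pacific J. Math. {\bf 294} (2018), 495--504.

\end{thebibliography}
\end{document}
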